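# A sharp threshold for the spreading speed in chemotaxis systems with logistic source and consumption on $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invasion of a compactly supported population in the system
$$u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad \tau v_t=\Delta v-uv,$$
when $v(0,x)\to1$ as $|x|\to\infty$. On the basis of simulations, Hassan, Shen and Zhang conjectured that a single critical sensitivity separates spreading at the speed $2\sqrt a$ from faster spreading. We prove this phase transition in every dimension when the chemical diffuses fast. For $\tau\le\tau_0$ there is $\chi^*>0$, independent of the initial data and of $N$, such that the speed equals $2\sqrt a$ for $-b\le\chi\le\chi^*$ and exceeds $2\sqrt a$ for $\chi^*<\chi\le\tau_0/\tau$. Moreover, $\chi^*\sim j_0^2\tau/2$, where $j_0$ is the first zero of the Bessel function $J_0$, and the excess speed is quadratic in $\chi-\chi^*$ near the threshold. The main tool is a regularity theory for entire solutions close to a critical traveling wave.

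## 1 Introduction

This paper concerns the spreading speed of solutions of
$$\begin{cases}u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& t>0,\ x\in\mathbb R^N,\\ \tau v_t=\Delta v-uv,& t>0,\ x\in\mathbb R^N,\end{cases}\tag{1.1}$$
where $a,b,\tau>0$ and $\chi\in\mathbb R$. Here $u$ is the density of a species that consumes a chemical of density $v$. The chemical attracts the species if $\chi>0$ and repels it if $\chi<0$. A small $\tau$ means that the chemical diffuses much faster than the species.

For $\chi=0$, the first equation is the Fisher–KPP equation, and compactly supported data spread at speed $2\sqrt a$ [4]. Hassan, Shen and Zhang [14] proved that bounded solutions of (1.1) never spread more slowly than this. They also proved that the speed is exactly $2\sqrt a$ if $v(0,\cdot)$ decays, or if $\tau=1$, $1-v(0,\cdot)$ is compactly supported and $0<-\chi\ll1$. Their simulations with $v(0,\cdot)\equiv1$ show a phase transition: the speed appears to be $2\sqrt a$ below a critical value $\chi^*>0$ and larger above it. They left this as an open problem [14, Remark 1.3(2)].

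We establish this transition for small $\tau$. The central point is that it takes place at one exact value of $\chi$, the same for all initial data. Since (1.1) has no comparison principle, it is not clear beforehand that the speed is monotone in $\chi$ or independent of the data.

We next recall related work. When the species produces the chemical, conditions that rule out acceleration were given in [17, 18]. Acceleration of traveling waves by repulsion was proved in [13], and the boundary between pulled and pushed waves was studied in [5]. Traveling waves for other consumption models were constructed in [1, 11, 15].

At a generic pulled-to-pushed transition, the critical wave has a purely exponential tail, and the pushed speed departs quadratically from the linear one; see [6], and [2] for scalar equations. For systems without a comparison principle, the selection theorem of [7] treats an open class of one-dimensional data under spectral hypotheses. The results below hold for all compactly supported data in all dimensions, including at the critical parameter.

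### 1.1 Notations and definitions

We call $(u,v)$ an *admissible solution* if it is a globally defined bounded classical solution of (1.1), in the sense of [14], whose initial data satisfy
$$u_0\in C_c(\mathbb R^N),\quad 0\le u_0\not\equiv0,\qquad v_0\in C^{1,b}_{\rm unif}(\mathbb R^N),\quad 0\le v_0\le1,\quad \lim_{|x|\to\infty}v_0(x)=1 .$$
Global existence and boundedness are automatic when $|\chi|$ is below a constant depending only on $N$ and $b$ [14, Proposition 2.1]. As in [14], put
$$c^*_{\rm low}=\sup\Big\{c>0:\liminf_{t\to\infty}\inf_{|x|\le ct}u>0\Big\},\qquad c^*_{\rm up}=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{|x|\ge ct}u=0\Big\}.$$

Let $j_\mu$ be the first positive zero of the Bessel function $J_\mu$. We write
$$L=1/\tau,\qquad [z]=\min\{1+z_+,L\},\qquad \sigma=\frac1{16N},$$
$$\Psi(s)=J_0(j_0e^{-s}),\qquad \theta=\int_0^\infty2e^{-2s}\Psi^2\,ds=J_1(j_0)^2 .$$
Then $\Psi''+j_0^2e^{-2s}\Psi=0$, $\Psi(0)=0$, and $\Psi$ increases to $1$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

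### 1.2 Main results, biological interpretations, and techniques

**Theorem 1.1 (Sharp threshold).** *Let $N\ge1$ and $b>0$. There are $\tau_0>0$ and numbers $\chi^*=\chi^*(\tau,b)>0$, defined for $0<\tau\le\tau_0$, with*
$$\lim_{\tau\to0}\chi^*/\tau=j_0^2/2\approx2.89,$$
*such that the following hold for every $a>0$ and every admissible solution.*

1. *If $-b\le\chi\le\chi^*$, then $c^*_{\rm low}=c^*_{\rm up}=2\sqrt a$.*
2. *If $\chi^*<\chi\le\tau_0/\tau$, then $c^*_{\rm low}>2\sqrt a$.*

**Theorem 1.2 (Speed above the threshold).** *For $\chi>\chi^*$, define $\mu>0$ by $j_\mu^2=j_0^2+2(\chi-\chi^*)/\tau$. Given $N,b,K$ and $\varepsilon\in(0,1)$, if $\tau$ is small enough and $\chi^*<\chi\le K\tau$, then every admissible solution satisfies*
$$\sqrt a\,\big(2+(1-\varepsilon)\tau^2\mu^2\big)\le c^*_{\rm low}\le c^*_{\rm up}\le\sqrt a\,\big(2+(1+\varepsilon)\tau^2\mu^2\big).$$

**Remark 1.1.**

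1. The number $\chi^*$ is defined by an ODE (Lemma 2.3), so it does not depend on $N$, $a$ or the data. Arbitrarily weak attraction speeds up the invasion if the chemical diffuses fast enough.

2. As $(\chi-\chi^*)/\tau\downarrow0$, we have
$$\tau\mu\sim\theta(\chi-\chi^*).\tag{1.2}$$
Indeed, $\Phi=J_\mu(j_\mu e^{-s})$ solves $\Phi''+j_\mu^2e^{-2s}\Phi=\mu^2\Phi$. Hence $(j_\mu^2-j_0^2)\int_0^\infty e^{-2s}\Phi\Psi=\mu^2\int_0^\infty\Phi\Psi\sim\mu$. The excess speed is therefore quadratic in $\chi-\chi^*$.

3. The mechanism is as follows, for $a=1$. At distance $z$ ahead of the front, the depleted chemical creates a forward drift $2\chi\tau e^{-2\tau z}$. This acts as a potential well, which has a bound state exactly when $2\chi/\tau>j_0^2$.

The remaining theorem treats sensitivities far from the threshold.

**Theorem 1.3.** *Let $a,b,\tau>0$, and let $(u,v)$ be admissible.*

1. *If $-b\le\chi\le0$, then $c^*_{\rm low}=c^*_{\rm up}=2\sqrt a$.*
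2. *There is $K_0=K_0(b)$ such that $c^*_{\rm low}>2\sqrt a$ whenever $K_0\tau\le\chi\le1/(K_0\tau)$.*

**Remark 1.2.**

1. We do not settle the conjecture for all parameters. Theorem 1.1 requires small $\tau$ and does not cover $\chi<-b$ or $\chi>\tau_0/\tau$. Above the threshold, we show that $c^*_{\rm low}$ and $c^*_{\rm up}$ have the same asymptotics, but not that they are equal.

2. An asymptotic expansion in $\tau$ would only locate the transition within a window of width $o(\tau)$. To close this window, we compare entire solutions with an exact critical wave, on the length scale $1/|\chi-\chi^*|$. All errors are then small relative to $|\chi-\chi^*|$.

3. The proofs borrow Simon's blow-up proof of Schauder estimates [19], point selection as in [16], and Evans' perturbed test functions [12]. The integral inequality behind Theorem 1.3(2) is in the spirit of [8, 10].

Section 2 collects basic estimates and constructs the critical wave. Theorem 1.3 is proved in Section 3. Section 4 develops the regularity theory, and Section 5 proves Theorems 1.1 and 1.2.

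## 2 Preliminary

After replacing $(u,v)$ by $(\frac ba u,v)(t/a,x/\sqrt a)$, we work with
$$u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(1-u),\qquad \tau v_t=\Delta v-\kappa uv,\qquad\kappa=1/b.\tag{2.1}$$

### 2.1 Estimates for a fixed solution

In this subsection and in Section 3, constants may depend on the solution. We use the following results of [14].

- **(F1)** [14, Lemma 2.2] The functions $u,v$, their first time derivatives, and their first and second space derivatives are bounded and Hölder continuous on $[1,\infty)\times\mathbb R^N$.
- **(F2)** [14, Lemmas 2.3, 2.4] For $p>1$, $t\ge1$, and bounded $s\ge0$ and $|x-x'|$, we have $u(t,x)\le Cu(t+s,x')^{1/p}$ and $|\nabla u|\le Cu^{1/p}$. For each $\varepsilon>0$, $|\nabla v|+|\Delta v|\le\varepsilon+C_\varepsilon u^{1/2}$ for large $t$.
- **(F3)** [14, Theorem 1.1] For each $c<2$, $u\to1$ uniformly on $|x|\le ct$ as $t\to\infty$.

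In addition, $0\le v\le1$, and the Gaussian bounds of [3] give $u\le Ce^{Ct-2|x|}$. By (F1), $u$ satisfies the parabolic Harnack inequality.

**Lemma 2.1.** *Let $(u,v)$ be admissible and $\varepsilon>0$.*

1. *There is $C$ such that, for large $t$, all $s\ge0$ and $|\omega|^2/4\le1-\varepsilon$,*
$$u(t+1+s,x+\omega s)\ge C^{-1}\min\{1,\,e^{(1-|\omega|^2/4-\varepsilon)s}u(t,x)\}.$$
2. *There is $\delta>0$ such that, for large $t$, $u(t,x)\le\delta$ implies $1-v(t,x)\le\varepsilon$.*

*Proof.* (1) We use a subsolution of the type found in [9]. Let $\varphi=e^{-\omega\cdot x/2}(R^2-|x|^2)_+^3$. For large $R$ and small $\varepsilon'$, a direct computation gives
$$\Delta\varphi+\omega\cdot\nabla\varphi+(|\omega|^2/4+\varepsilon)\varphi\ge2\varepsilon'(\varphi+|\nabla\varphi|).$$
By (F2), $u_t\ge\Delta u+u-\varepsilon'(u+|\nabla u|)$ wherever $u$ is small and $t$ is large. Let $m(s)$ be a small multiple of the minimum in the statement. By the Harnack inequality, $m(s)\varphi(\cdot-x-\omega s)$ lies below $u(t+1+s,\cdot)$ at $s=0$. The two inequalities above exclude a first contact.

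(2) For fixed large $T$, Duhamel's formula gives
$$1-v(t)\le e^{(t-T)\Delta/\tau}(1-v(T))+\frac\kappa\tau\int_0^{t-T}e^{s\Delta/\tau}u(t-s)\,ds .$$
The first term tends to $0$ uniformly, since $1-v(T)$ vanishes at infinity. If $u(t,x)\le\delta$ is small, part (1) gives $u(t-s,x+x')\le Ce^{-s/2}$ for $|x'|\le s-1$. The integrand at $x$ is therefore at most $Ce^{-cs}$. For bounded $s$ it tends to $0$ with $\delta$, by (F2). ∎

### 2.2 Estimates uniform in $\tau$

In the rest of Section 2 and in Sections 4 and 5, $\tau$ is small and $0\le\chi\le K\tau$. Constants depend only on $N,\kappa,K$ unless indicated. An *entire solution* is a bounded solution of (2.1) on $\mathbb R\times\mathbb R^N$, with bounded derivatives, $u>0$ and $0\le v\le1$.

**Lemma 2.2.**

1. *Every entire solution satisfies $u\le2$ and $|\nabla v|+|D^2v|\le C$.*
2. *Let $(u,v)$ be admissible or entire, and let $\zeta\ge L$. Suppose $u(t-s,x+x')\le e^{-(\zeta+s)/4}$ for $0\le s\le S$ and $|x'|\le(\zeta+s)/4$. Then*
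$$1-v(t,x)\le3Ne^{-\sigma\tau\zeta}+e^{S\Delta/\tau}\big(1-v(t-S)\big)(x).$$
3. *Let $(u,v)$ be entire and $\zeta\ge0$. Suppose $u\le Ae^{-\zeta/4}$ and $1-v\le Ae^{-\sigma\tau\zeta}$ on $\{|x'-x|\le[\zeta]/4,\ 0\le t-t'\le2[\zeta]\}$. Then*
$$(|\nabla v|+|\Delta v|)(t,x)\le C_Ae^{-\sigma\tau\zeta}/[\zeta].$$

*Proof.* (1) Suppose $M=\sup u\ge2$. The identity
$$v(t)=\int_0^\infty e^{s(\Delta-\kappa M)}\big[\kappa(M-u)v\big](t-\tau s)\,ds$$
gives $|\nabla v|\le C\sqrt M$. Inverting $\partial_t-\Delta+M$ in the first equation then gives
$$M\le\frac{(M+1)^2}{4M}+C\chi M\le\Big(\frac9{16}+C\chi\Big)M,$$
which is false for small $\chi$. Thus $u\le2$, $|\nabla v|\le C$, and $u$ is uniformly Hölder continuous. It remains so in the time variable $t/\tau$, and Schauder estimates bound $D^2v$.

(2) Use the Feynman–Kac formula for $v$, with a Brownian motion generated by $\Delta/\tau$. The path leaves the cone $|x'|\le(\zeta+s)/4$ with probability at most $2Ne^{-\sigma\tau\zeta}$. On the other paths, $\frac\kappa\tau\int u\,ds\le4\kappa Le^{-\zeta/4}\le e^{-\sigma\tau\zeta}$.

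(3) By (1), the Hölder norm of $u$ on unit cylinders is controlled by its local supremum. Apply Schauder estimates to $1-v$ on a cylinder of radius $[\zeta]/8$, in the time variable $t/\tau$. ∎

### 2.3 The critical wave

Let $U_0$ be the Fisher–KPP wave of speed $2$ with $U_0(0)=1/2$. The derivative $(e^zU_0)'$ is positive and increases to a finite limit $A_0$.

**Lemma 2.3.** *For small $\tau$ there are $\chi^*>0$ and positive functions $U,V$ with*
$$U''+2U'-\chi^*(UV')'+U(1-U)=0,\qquad V''+2\tau V'=\kappa UV,\tag{2.2}$$
*$U(0)=1/2$ and $V(\infty)=1$. As $\tau\to0$, $\chi^*/\tau\to j_0^2/2$. With $\psi=e^zU$ and $\beta=-U''/U'$, the following hold.*

- **(W1)** *$U\to U_0$ uniformly on $(-\infty,0]$, $\psi\asymp e^{-z_-}[z]$, $|\psi'|\le C\psi/[z]$, and $|U''|\le CU$. Also $-U'\asymp U$ on $[-1,\infty)$, and $\psi'>0$ on $(-\infty,cL]$.*
- **(W2)** *$V\le C\tau[z]$ and $0<V'\le C\tau e^{-2\tau z_+}$.*
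- **(W3)** *For each $s_0>0$, uniformly in $s=\tau z\ge s_0$, we have $LV'=2e^{-2s}+o(1)e^{-s}$. Both $L\psi'/\psi$ and $L(1-\beta)$ equal $\Psi'(s)/\Psi(s)+o(1)e^{-s}$.*

*Proof.* In the unknowns $U$ and $W=\chi^*V$, system (2.2) does not contain $\chi^*$. Its equilibrium $(U,W)=(1,0)$ is hyperbolic, with a two-dimensional unstable manifold that depends smoothly on $\tau\ge0$.

For $\tau=0$ this manifold contains $(U_0,0)$. At $z=0$ the pair $(U,W)$ gives local coordinates on it, since $U_0'(0)\ne0$ and the solution of $Y''=\kappa U_0Y$ decaying at $-\infty$ is positive. Hence, for bounded $\omega\ge0$ and small $\tau$, there is an orbit with $U(0)=1/2$ and $W(0)=\omega\tau^2$. It depends continuously on $\omega$ and tends to $(U_0,0)$ in $C^2$ on each half-line $(-\infty,z_0]$. For $\omega>0$, we have $W>0$ and $W'\asymp W$ on $(-\infty,0]$.

Put $I=\psi'-W'\psi=e^W(e^{-W}\psi)'$. Then
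$$I'=(U-W')\psi,\qquad (e^{2\tau z}W')'=\kappa e^{2\tau z}UW.\tag{2.3}$$
Fix a large $z_0$ and consider $z\ge z_0$, as long as $\psi>0$. While $W\le1$ and $I\le2A_0$, we have $\psi\le C(1+z)$. Then (2.3) gives $I\le3A_0/2$, and Gronwall's inequality gives $e^{2\tau z}W'\asymp\omega\tau^2$, so $W\le C\omega\tau$. These bounds therefore persist while $\psi>0$.

Suppose $\psi>0$ on $\mathbb R$, and write $\lim_{z\to\infty}e^{2\tau z}W'=2\gamma\tau^2$, so that $\gamma\asymp\omega$. Along any sequence $\tau\to0$ with $\gamma\to\bar\gamma$, (2.3) shows that $\tau\psi(s/\tau)$ converges in $C^1_{\rm loc}(0,\infty)$ to the solution of
$$\bar\psi''+2\bar\gamma e^{-2s}\bar\psi=0,\qquad\bar\psi(0)=0,\quad\bar\psi'(0)=A_0 .$$
For large $\bar\gamma$ this solution changes sign. So $\psi$ has a zero when $\omega$ is a large fixed number and $\tau$ is small.

The set of $\omega$ for which $\psi$ has a zero is open and does not contain $0$. Choose $\omega$ to be its infimum; then $\psi>0$. The bound $|I'|\le C(1+z)e^{-2\tau z}$ holds on $z\ge 0$ for all nearby $\omega$, as long as $\psi>0$. If $I(\infty)<0$, then $\psi$ would vanish. If $I(\infty)>0$, then $\psi$ would stay positive for nearby $\omega$. Hence $I(\infty)=0$ and $\omega>0$. Moreover,
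$$I=\int_z^\infty(W'-U)\psi=O(e^{-3\tau z/2})\quad\text{for }z\ge0.$$

For this orbit, every limit $\bar\psi$ is nonnegative and has $\bar\psi'(\infty)=0$. It is thus a multiple of $J_0(\sqrt{2\bar\gamma}e^{-s})$, which forces $2\bar\gamma=j_0^2$. Define $\chi^*=W(\infty)=\gamma\tau(1+o(1))$ and $V=W/\chi^*$.

Properties (W1)–(W3) follow from these bounds and limits. For small $\tau z$ we use $I\ge A_0/2-C\tau^2z^2$ on $z\ge z_0$. For $\beta$ we use $1-\beta=(\psi'-\psi'')/(\psi-\psi')$ and $\psi''=O(\tau)e^{-2s}$ on $s\ge s_0$. ∎

## 3 Spreading speeds away from the threshold

### 3.1 Proof of Theorem 1.3(1)

Fix $c>2$ and a unit vector $e$. Put $\varpi=e^{x\cdot e-ct}$ and $M(t)=\int\varpi u\,dx$. Then
$$M'=(2-c)M+\chi\int\varpi u\,\partial_ev-\int\varpi u^2 .$$
Let $\mathcal G_s$ be the heat kernel. Duhamel's formula gives $-\partial_ev\le Ct^{-1/2}+\kappa\,\mathcal Tu$, where
$$\mathcal Tu=\int_0^{t/\tau}(\partial_e\mathcal G_s)_+*u(t-\tau s)\,ds .$$
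The kernel $(\partial_e\mathcal G_s)_+$ is supported in $\{x\cdot e\le0\}$. Its integral over $s>0$ and over any hyperplane $x\cdot e=\eta<0$ equals $1/2$. By Young's inequality, the norm of $\mathcal T$ on $L^2(\varpi\,dx\,dt)$ is at most $\int_{-\infty}^0\frac12e^{\eta/2}d\eta=1$.

Since $0\le-\chi\kappa\le1$, we obtain
$$M(t)\le M(0)+\int_0^t(2-c+Cs^{-1/2})M(s)\,ds .$$
So $M$ is bounded, uniformly in $e$. By (F1), $c^*_{\rm up}\le c$, and (F3) completes the proof. ∎

### 3.2 Proof of Theorem 1.3(2)

**Step 1: a balance law.** Let $\xi=-\log u$, $A=\chi/(2\tau)$ and $\ell=10+K_1/\chi$, where $K_1$ is a large absolute constant. Fix $\varepsilon>0$ with $(1+\chi)\varepsilon$ small. By Lemma 2.1(2), there is an arbitrarily large $R$ such that $1-v\le\varepsilon$ where $\xi\ge R$, for large $t$. Define
$$r(\xi)=\min\{1,(\xi-1)_+^2/\ell^2\}\ \ (\xi\le R),\qquad r(\xi)=e^{1-\xi/R}\ \ (\xi\ge R).$$
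Put $\tilde r=r+r'$, $H=\int_{-\infty}^\xi r$ and $\Phi=H(\xi)+\chi v^2/4$. Then $\Phi_t=\nabla\cdot\mathbf J-D$, where
$$\mathbf J=r(\nabla\xi+\chi\nabla v)+Av\nabla v,$$
$$D=\tilde r\,(|\nabla\xi|^2+\chi\nabla\xi\cdot\nabla v)+r(1-u)+A(|\nabla v|^2+\kappa uv^2).$$
Both are bounded, by (F1) and (F2). Since $\chi^2/A\le2/K_0$ is small,
$$D\ge c\,\big(r+r|\nabla\xi|^2+|\nabla v|^2+uv^2\big).\tag{3.1}$$

**Step 2: $D$ dominates a derivative.** Let $e$ be a unit vector and $\mathbf q=\nabla\xi-e$. Then
$$D=(2r+r')\partial_e\xi+\chi\tilde r\,\partial_ev+\tilde r|\mathbf q|^2+r'\mathbf q\cdot e+\chi\tilde r\,\mathbf q\cdot\nabla v-ru+A(|\nabla v|^2+\kappa uv^2).$$
Let $\varphi(\xi)$ vanish for $\xi\le10$, rise linearly to $1$ on $[10,11]$, equal $1$ on $[11,R]$, and equal $r$ for $\xi\ge R$. Write
$$\tilde r\,\partial_ev=\partial_e(\varphi v)+(\tilde r-\varphi)\partial_ev-\varphi'v\,\partial_e\xi ,$$
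and in the last term use $v=1+O(\varepsilon)$ when $\xi\ge R$.

For $\xi\ge10$, Young's inequality bounds the error terms by
$$\tfrac12\tilde r|\mathbf q|^2+A(|\nabla v|^2+\kappa uv^2)+m(\xi)(1+|\nabla\xi|^2),$$
where
$$m=\frac{r'^2}{\tilde r}+re^{-\xi}+\chi\tau(\tilde r-\varphi)^2+\frac{\chi\tau e^\xi}{\kappa}\mathbf 1_{[10,11]}+\chi\varepsilon|r'|\mathbf 1_{[R,\infty)} .$$

We have $1/\ell\le\chi/K_1$. The quantities $\chi\tau\ell^2$ and $\tau\ell$ are at most $CK_1^2/K_0$. Choose $K_1$ large and then $K_0=K_0(\kappa)$ large. For large $R$, this gives
$$m\le\tilde r/2\ \text{ on }[10,\infty),\qquad 2\int_{10}^\infty m+2H(10)+r(10)\le\chi/4 .$$

Now $1+|\nabla\xi|^2=|\mathbf q|^2+2\partial_e\xi$. It follows that $D\ge\partial_e\mathcal K$ almost everywhere, where $\mathcal K=0$ for $\xi\le10$ and otherwise
$$\mathcal K=\int_{10}^\xi(2r+r'-2m)+\chi\varphi v+\chi(1-\varphi)\mathbf 1_{\{\xi\ge R\}} .$$
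As $(\xi,v)\to(\infty,1)$, the limits satisfy
$$\mathcal K_\infty\ge2H(\infty)+3\chi/4>2H(\infty)+\chi/2=2\Phi_\infty.$$
Put $c_1=\mathcal K_\infty/\Phi_\infty>2$.

**Step 3: conclusion.** For every $\varepsilon'>0$ and large $t$,
$$|\mathbf J|+|\mathcal K-c_1\Phi|\le\varepsilon'\Phi+C_{\varepsilon'}D .\tag{3.2}$$
For $\mathbf J$ this follows from (3.1). For the second term, use Lemma 2.1(2) where $u$ is small. Elsewhere, use (3.1) together with $H+|\mathcal K|\le Cr$.

Take $e=x/|x|$. By (F3), $\mathcal K=0$ on $|x|\le t$ for large $t$. Thus, for $p>0$,
$$\int e^{-p|x|}D\ge\int e^{-p|x|}\Big(p-\frac{N-1}{|x|}\Big)\mathcal K,\qquad \frac d{dt}\int e^{-p|x|}\Phi\le\int e^{-p|x|}\big(p|\mathbf J|-D\big).$$
Fix $c_2\in(2,c_1)$, and choose $\varepsilon'$ and then $p$ small. By (3.2), $\int e^{-p|x|}\Phi\le Ce^{-pc_2t}$.

If $u(t,x)\le e^{-3}$, then by (F1) we have $\Phi\ge H(2)>0$ on a ball of fixed radius around $x$. Hence $|x|\ge c_2t-C$, and so $c^*_{\rm low}\ge c_2$. ∎

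## 4 Entire solutions close to the critical wave

In this section $(u,v)$ is an entire solution and $\nu=\chi-\chi^*$. We use the moving coordinates $z=x_1-2t$ and $y=(x_2,\dots,x_N)$; if $N=1$, there is no $y$. The parabolic distance is $d=\max\{|t-t'|^{1/2},|z-z'|,|y-y'|\}$, and $Q_r(P)$ is the closed $d$-ball of radius $r$. We often assume that
$$1-v\le4Ne^{-\sigma\tau z}.\tag{4.1}$$

A *plane* is an affine function $l(y)$. Given a plane, we write
$$p=\nabla l,\qquad\ell=z-l(y),\qquad f_l=u/U(\ell),\qquad w=v-V(\ell).$$
The *flatness* at $P$ on scale $r$ is
$$E(P,r)=\inf_l\sup_{Q_r(P)}|\log f_l| .$$

With $U,V$ evaluated at $\ell$, equations (2.1) and (2.2) give, for $f=f_l$,
$$\mathcal Mf:=f_t-\Delta f-\mathbf b\cdot\nabla f=Uf(1-f)+Gf,\tag{4.2}$$
$$\mathcal Aw:=\tau w_t-\Delta w-2\tau w_z+\kappa uw=|p|^2V''-\kappa V(u-U).\tag{4.3}$$
Here $\mathbf b=2e_1+2(U'/U)\nabla\ell-\chi\nabla v$, and
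$$G=|p|^2\frac{U''}U+\chi^*\Big(\frac{U'}UV'+V''\Big)-\chi\Big(\frac{U'}U\nabla\ell\cdot\nabla v+\Delta v\Big).$$
In particular, for $|p|\le1$,
$$|G|\le C\big(|p|^2+\tau|\nu|+\tau|\nabla w|+\tau|\Delta w|\big).\tag{4.4}$$

### 4.1 Estimates for the chemical and for the bulk

The first lemma controls $v$ in terms of $u$. Put $\Theta=e^{-\sigma\tau z_+}$.

**Lemma 4.1.** *Let $R\ge1$ and $0<\delta\le1$. For a point $(t_0,x_0)$, where $x=(z,y)$, set*
$$D=\{|x-x_0|\le RL\delta^{-1/2},\ 0\le t_0-t\le R^2L/\delta\},\qquad \Pi=1+\tau^2|x-x_0|^2+\tau(t_0-t).$$
*Suppose $|p|^2+|\nu|\le A\tau\delta$. Suppose also that in $D$ we have (4.1), $|l|\le A$ and $|\log f_l|\le A\min\{1,\delta\Pi\}$. If $\tau$ is small in terms of $A$, then on the cylinder with half the dimensions of $D$,*
$$|w|+[z](|\nabla w|+|\Delta w|)\le C_A\,\delta\,\Pi\,\Theta .$$
*Where $z\ge\sqrt L$, the factor $C_A$ can be replaced by $CR^{-2}+C_A\tau^{1/2}$, with $C$ independent of $A$.*

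*Proof.* Let $\Pi_1=1+\varepsilon(\Pi-1)$, with $\varepsilon=\varepsilon(N)$ small. The function $\Theta$ has a concave corner at $z=0$, and $u\ge c_AU$. Hence
$$\mathcal A(\Theta\Pi_1)\ge c_A(U+\tau^2)\Theta\Pi .$$
By (W1) and (W2),
$$|V''|\le C(U+\tau^2)\Theta,\qquad VU\le C\tau\log L\,(U+\tau^2)\Theta .$$
For the second bound, treat $z\le10\log L$ and $z\ge10\log L$ separately. So the right side of (4.3) is at most $C_A\tau^{1/2}\delta(U+\tau^2)\Theta\Pi$ in modulus.

On the parabolic boundary of $D$, (4.1) gives $|w|\le C\Theta\le CR^{-2}\delta\,\Theta\Pi_1$. The maximum principle yields
$$|w|\le(CR^{-2}+C_A\tau^{1/2})\delta\,\Pi\,\Theta\quad\text{in }D.$$

For the derivatives, apply interior estimates to (4.3) on cylinders of radius $[z]/8$, in the time variable $t/\tau$. They are uniform because $\tau[z]\le1$. For $z\ge\sqrt L$ the rescaled coefficient $u$ is negligible, so the constants there do not depend on $A$.

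The gradient estimate needs only the supremum of the right side. The Schauder estimate needs a Hölder bound for $u-U$. This difference solves a linear equation with bounded coefficients and source $-\chi\nabla\cdot(U\nabla w)+O(|p|^2+|\nu|)U$. Its Hölder norm on unit cylinders is therefore at most $C_A\delta\Pi U$. In (4.3) it is multiplied by $V\le C\tau[z]$, and $[z]^4U\le C_A\Theta$. ∎

The second lemma controls the region behind the leading edge in terms of the leading edge.

**Lemma 4.2.** *Let $\rho\ge L$, $0<\alpha\le1$, $A,R\ge1$ and $|p|\le\tau$, and let $\varepsilon>0$ be small. Set*
$$D=\{-2R\rho\le\ell\le\varepsilon L,\ |y-y_0|\le\rho/R,\ 0\le t_0-t\le\rho^2/R^2\}.$$
*Suppose that in $D$, for one choice of sign,*
$$\pm(f_l-1)\le A\alpha,\qquad |G|\le\alpha\big(A\tau/[\ell]+\tau^{1/2}U(\ell)\big).$$
*If $\tau$ is small in terms of $\varepsilon,A,R$, then at all points with $t=t_0$, $y=y_0$ and $-R\rho\le\ell\le\varepsilon L$,*
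$$\pm(f_l-1)\le m+C_{A,R}\,\varepsilon\alpha,\qquad\text{where } m=\sup_{D\cap\{\ell=\varepsilon L\}}\big(\pm(f_l-1)\big)_+ .$$

*Proof.* Let $\mathfrak s(\ell)=\tau/\rho+\tau e^{-\ell_-}/[\ell]$. Define $\Gamma$ by $\Gamma'=-\psi^{-2}\int_{-\infty}^\ell\psi^2\mathfrak s$ and $\Gamma(\varepsilon L)=0$. By (W1), $|\Gamma'|\le C[\ell]\mathfrak s$, $|\Gamma''|\le C\mathfrak s$, and $0\le\Gamma\le C_R\varepsilon$ in $D$.

We have $\mathbf b\cdot\nabla\ell=2\psi'/\psi+O(\tau)$ with $\psi'>0$, and the $y$-components of $\mathbf b$ are $O(\tau)$. Hence $\mathcal M\Gamma\ge\mathfrak s/2$. Also,
$$Y=AR^2\rho^{-2}\big(|y-y_0|^2+t_0-t+(\ell+R\rho)_-^2\big)$$
satisfies $\mathcal MY\ge-C_{A,R}\,\tau/\rho$.

The barrier $m+\alpha(\varepsilon+C_1\Gamma+Y)$ exceeds $\pm(f_l-1)$ on the parabolic boundary of $D$. At any other point where it is exceeded, $f_l\le1+A$ and $\pm(f_l-1)\ge\varepsilon\alpha$. There (4.2) gives
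$$\mathcal M(\pm f_l)\le\alpha f_l\big(A\tau/[\ell]-\varepsilon U/2\big)\le C_A\,\alpha\,\mathfrak s,$$
since the middle expression is negative for $\ell\le0$. For large $C_1=C_1(A,R)$, this contradicts the maximum principle. ∎

### 4.2 The limit problem

For $\bar\lambda\in[1,\infty]$ and $\bar\nu\in\mathbb R$, consider the following problem in $\{z>0\}$:
$$\begin{cases}F_t=\Delta F+2\bar\lambda\,\dfrac{\Psi'}{\Psi}(\bar\lambda z)\,F_z+2\bar\lambda\bar\nu e^{-2\bar\lambda z}F,\quad F\text{ locally bounded up to }z=0,&\bar\lambda<\infty,\\[2mm] F_t=\Delta F,\qquad F_z+\theta\bar\nu F=0\ \text{ on }z=0,&\bar\lambda=\infty.\end{cases}\tag{P}$$
Put $\bar\Psi=\Psi(\bar\lambda z)$ in the first case and $\bar\Psi=1$ in the second. In the first case, $\bar\Psi F$ solves a heat equation with a smooth bounded potential and zero boundary values. So in both cases solutions are smooth up to $z=0$, and the comparison principle holds for exponentially bounded solutions. The operator is symmetric for the weight $\bar\Psi^2$.

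**Lemma 4.3.** *Let $\bar\nu=0$, and let $F$ solve (P) for all $t\in\mathbb R$, with $|F|\le C(1+d(\cdot,0))^{3/2}$. Then $F$ is an affine function of $y$.*

*Proof.* Derivatives in $t$ and $y$ solve the same problem. The Caccioppoli inequalities with weight $\bar\Psi^2$ gain a factor $r^{-1}$ in $L^2(Q_r)$ for each $y$-derivative, and $r^{-2}$ for each $t$-derivative. Letting $r\to\infty$, all such derivatives of high order vanish.

So $F$ is a polynomial in $(t,y)$, and the growth bound gives $F=F_0(z)+F_1(z)\cdot y$. Each $\bar\Psi^2F_i'$ is constant and vanishes at $z=0$. ∎

We next record a consequence of flatness on a range of scales. Suppose that $P$ lies on $\{z=0\}$, that $\tau$ is small in terms of $A$, and that
$$|\log f_0|\le A\ \text{ on }Q_{1/(A\Lambda)}(P),\qquad E(P,r)\le A\Lambda r\ \text{ for }L\le r\le1/(A\Lambda).\tag{4.5}$$
Choose planes $l_r$ with $|\log f_{l_r}|\le2A\Lambda r$ on $Q_r(P)$. Compare them at $z=r$, where $-(\log U)'$ is close to $1$. This shows that $|l_r|\le C_A$ and $|l_r-l_{2r}|\le C_A\Lambda r$ on $|y-y_P|\le r$. Summing over dyadic scales gives
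$$\begin{gathered}|\nabla l_r-\nabla l_{r'}|\le C_A\Lambda(1+|\log(r/r')|),\qquad r|\nabla l_r|\le C_A(\Lambda r)^{3/4},\\ |\log f_{l_r}|\le C_A\Lambda r\,\big(1+d(\cdot,P)/r\big)^{3/2}\quad\text{on }Q_{1/(A\Lambda)}(P).\end{gathered}\tag{4.6}$$

From now on we consider sequences of entire solutions with $\tau\to0$, omit the index, and pass to subsequences freely. Given scales $\rho\ge L$, put $\lambda=\rho/L\to\bar\lambda$. The *rescaled variables* are $(t/\rho^2,z/\rho,y/\rho)$.

**Lemma 4.4.** *Let amplitudes $\alpha$ and planes $l$ be given. Put $\Lambda=\alpha/\rho$, and suppose $\nu/\Lambda\to\bar\nu$. Assume one of the following:*

- *(linear case) $\alpha\to0$, $\bar\nu=0$, $|l(0)|\le C$ and $\rho|\nabla l|\le C\alpha^{3/4}$;*
- *(nonlinear case) $\alpha=1$ and $l=0$.*

*Let $I$ be an open interval. Suppose that for every compact $\mathcal K\subset I\times\mathbb R^N$ there is $A$ such that, eventually, the following hold at all $P$ whose rescaled coordinates lie in $\mathcal K$.*

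- **(H1)** *(4.1) holds at $P$, and $|\log f_l(P)|\le A\alpha$.*
- **(H2)** *If $z_P=0$, then (4.5) holds, and (4.1) holds on $Q_{1/(A\Lambda)}(P)$.*

*Then, in rescaled variables, $\alpha^{-1}\log f_l$ converges to a function $\bar g$, uniformly on $\mathcal K\cap\{\lambda z\ge s_0\}$ for all $\mathcal K$ and $s_0>0$. Problem (P) is solved by $\bar g$ in the linear case and by $e^{\bar g}$ in the nonlinear case.*

*Proof.* Fix $s_0\in(0,1)$ and work in the region $s:=\tau z\ge s_0$. Write $u=U(\xi)$ and $h=z-\xi$. By (W3), $\log f_l=(h-l)(1+O(\tau))$. So it suffices to study $g=(h-l)/\alpha$. From (2.1) and (2.2), with $U,V,\beta$ evaluated at $\xi$,
$$h_t=\Delta h+2(1-\beta)h_z+\beta|\nabla h|^2-\chi\nabla v\cdot\nabla h+\chi\Big(v_z+\frac U{U'}\Delta v\Big)-\chi^*\Big(V'+\frac U{U'}V''\Big).\tag{4.7}$$

**Step 1: the chemical.** Put $\delta=\Lambda L=\alpha/\lambda$. We claim that, on compact rescaled sets,
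$$|v_z-V'(\xi)|+|\Delta v-V''(\xi)|\le o(1)\,\delta\tau e^{-\sigma s/2},\qquad|\nabla_yv|\le C\delta^{3/4}\tau e^{-\sigma s/2}.\tag{4.8}$$

Fix $R\ge1$ and $P_0=(t_0,0,y_0)$. If $\delta\to0$, let $l_*$ be the plane $l_L$ of (4.6) at $P_0$. Otherwise we are in the nonlinear case with $\bar\lambda<\infty$, and we take $l_*=0$. Lemma 4.1 applies at $P_0$ with this plane, by (4.6) in the first case and by (H1) in the second. In the second case, note that the rescaled duration of $D$ tends to $0$.

Consider a point $(t_0,z,y_0)$ with $s\le\frac12R\delta^{-1/2}$. There $|h-l_*|\le C_A\delta(1+s^2)$, and $|\nabla l_*|\le C_A\tau\delta^{3/4}$. Lemma 4.1 then gives (4.8), with $CR^{-2}+o(1)$ in place of $o(1)$.

For larger $s$, Lemma 2.2(3) and (W2) bound each term separately by $C\tau e^{-\sigma s}\le CR^{-2}\delta\tau s^2e^{-\sigma s}$. Since $R$ is arbitrary, (4.8) follows.

**Step 2: the interior.** Let $\bar\alpha=\lim\alpha\in\{0,1\}$. Insert (4.8) and (W3) into (4.7). In rescaled variables, for $\lambda z\ge s_0$,
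$$g_t=\Delta g+\bar\alpha|\nabla g|^2+2\lambda\frac{\Psi'}\Psi(\lambda z)g_z+2\bar\nu\lambda e^{-2\lambda z}+o(1)\big(1+\lambda e^{-\sigma\lambda z/2}\big)(1+|\nabla g|^2).\tag{4.9}$$
In the linear case, the terms containing $\nabla l$ are absorbed because
$$\rho^2|\nabla l|^2/\alpha\le C\alpha^{1/2},\qquad \chi\rho^2|\nabla_yv||\nabla l|/\alpha\le C\tau\lambda e^{-\sigma s/2}.$$
Since $g$ is locally bounded, interior Hölder estimates give a limit $\bar g$ in $\{z>0\}$. It solves the limiting equation in the viscosity sense, hence classically. This completes the proof when $\bar\lambda<\infty$.

**Step 3: the boundary when $\bar\lambda=\infty$.** Apply (4.6) with $r=\varepsilon\rho$, and use (H1) to compare $l$ with $l_{\rho/A}$. On a rescaled $\varepsilon$-neighborhood of a boundary point, intersected with $\{\lambda z\ge s_0\}$, the oscillation of $g$ is then at most $C\varepsilon\log(1/\varepsilon)$. This gives the asserted uniform convergence, and continuity of $\bar g$ up to $z=0$. The case $r=L$ of (4.5) gives
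$$|g(t,s_0/\lambda,y)-g(t,1/\lambda,y)|\le C_1/\lambda,\tag{4.10}$$
where $C_1$ is independent of $s_0$.

It remains to prove $\bar g_z+\theta\bar\nu=0$ on $z=0$ in the viscosity sense. Suppose that $\bar g-\varphi$ has a local maximum at a boundary point $P_0$, where $\varphi$ is smooth and $\varphi_z(P_0)+\theta\bar\nu<0$. Add $\varepsilon z-Mz^2+|y-y_0|^4+(t-t_0)^2$ to $\varphi$, with $\varepsilon$ small. The maximum becomes strict, and $\pi_0=\varphi_z(P_0)$ satisfies $\pi_0+\theta\bar\nu=-2\gamma<0$. Moreover, $(\varphi_t-\Delta\varphi)(P_0)$ can be made arbitrarily large by increasing $M$, without changing $\nabla\varphi(P_0)$.

Define a corrector $\omega$ by $\omega(\infty)=0$ and
$$\Psi^2(\pi_0+\omega')(s)=\pi_0+\int_s^\infty\Psi^2\Big(2\bar\nu e^{-2s'}+\frac{\gamma\sigma}2e^{-\sigma s'/2}\Big)ds'.$$
Then
$$\omega''+2\frac{\Psi'}\Psi(\pi_0+\omega')+2\bar\nu e^{-2s}=-\frac{\gamma\sigma}2e^{-\sigma s/2}.\tag{4.11}$$
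The right side of the defining equation has a limit at most $-\gamma$ as $s\to0$, so $\omega(0+)=+\infty$. Choose $s_0$ with $\omega(s_0)-\omega(1)>C_1+|\pi_0|+1$.

The function $g-\varphi-\lambda^{-1}\omega(\lambda z)$ has local maxima on $\{\lambda z\ge s_0\}$ that converge to $P_0$. By (4.10), they do not lie on $\lambda z=s_0$. At these maxima, (4.9) and (4.11) give
$$\varphi_t-\Delta\varphi\le\sup_{s\ge s_0}|\nabla\varphi(P_0)+\omega'(s)e_1|^2+o(1).$$
The right side is independent of $M$, which is a contradiction. Minima are treated symmetrically. ∎

### 4.3 Improvement of flatness

**Proposition 4.5.** *There are $\eta,C>0$ such that the following holds for small $\tau$. Suppose $|\nu|R\le1$, and suppose that (4.1) and $|\log f_0|\le\eta$ hold on $Q_R(0)$. Then*
$$E(P,r)\le Cr/R\qquad\text{for }P\in Q_{R/2}(0)\cap\{z=0\},\quad L\le r\le R/2 .$$

*Proof.* Put $\mathfrak d(P)=R-d(P,0)$ and
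$$M=\sup\{\mathfrak d(P)E(P,r)/r:\ z_P=0,\ L\le r\le\mathfrak d(P)\}.$$
If the claim fails, there is a sequence with $\tau,\eta\to0$ and $M\to\infty$. Choose $(P,\rho)$ attaining at least $M/2$. Set $\alpha=E(P,\rho)\le\eta$ and $\Lambda=\alpha/\rho$. Then $\Lambda\mathfrak d(P)\to\infty$, so $\nu/\Lambda\to0$. Also, $E(P',r)\le4\Lambda r$ whenever $z_{P'}=0$, $d(P',P)\le\mathfrak d(P)/2$ and $L\le r\le\mathfrak d(P)/2$.

Move $P$ to the origin and let $l=l_\rho$. By (4.6), the linear case of Lemma 4.4 applies with $I=\mathbb R$, and $|\bar g|\le C(1+d)^{3/2}$. By Lemma 4.3, $\bar g$ is affine in $y$. Replacing $l$ by $l+\alpha\bar g(y/\rho)$, we may assume that $\bar g=0$. Thus
$$\log f_l=o(\alpha)\quad\text{on }Q_{3\rho}\cap\{z\ge s_0L\},\quad\text{for each }s_0>0.$$

Apply Lemma 4.1 with this plane, $\delta=\alpha$ and $R=1$, centered at an arbitrary point of $Q_{5\rho}$. Its hypotheses follow from (4.6). Together with (4.4), it gives $|G|\le C\alpha\tau/[\ell]$ on $Q_{5\rho}$.

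Lemma 4.2, with both signs and $R=2$, now gives $|f_l-1|\le(C\varepsilon+o(1))\alpha$ on $Q_\rho\cap\{\ell\le\varepsilon L\}$. Since $\varepsilon$ is arbitrary, $E(P,\rho)=o(\alpha)$. This contradicts the definition of $\alpha$. ∎

We fix $\eta$ so small that, in addition, $z\ge0$ and $|\log U(z-h)-\log U(z)|\le\eta$ imply $|h|\le1$. This is possible by (W1).

## 5 Spreading speeds near the threshold

Put $q_*=\tau^2\mu^2$ if $\nu>0$, and $q_*=0$ otherwise. For a small constant $\varepsilon_0\le1$ fixed below, let
$$B(\zeta)=e^{-\zeta}\omega(\zeta),\qquad \omega(\zeta)=3+\varepsilon_0L\big(1-e^{-\tau\zeta_+/\varepsilon_0}\big)+L\big(1-e^{-\sigma\tau\zeta_+/2}\big).$$
Then $0\le\omega'\le2$, $B$ is decreasing, and $B\asymp U$ on $[0,\infty)$, uniformly in $\varepsilon_0$. For an admissible solution, a unit vector $e$ and $0\le k<1/2$, define the front position
$$X_e^k(t)=\max_x\Big\{x\cdot e-\frac{B^{-1}(u(t,x))}{1-k}\Big\}.$$
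By the Gaussian bound, the maximum is attained, it is continuous in $t$, and $X_e^k(t)\le C(1+t)$.

**Proposition 5.1.** *Given $K$ and $\varepsilon\in(0,1)$, the following hold for small $\tau$, $0\le\chi\le K\tau$ and every admissible solution.*

- **(a)** *$\limsup_{t\to\infty}\sup_eX_e^0(t)/t\le2+(1+\varepsilon)q_*$.*
- **(b)** *If $\nu>0$ and $k=2\sqrt{q_*}$, then $\liminf_{t\to\infty}\inf_eX_e^k(t)/t\ge2+(1-\varepsilon)q_*$.*

### 5.1 Entire solutions touching a barrier

For an entire solution, let $\Omega=\{u\le1/2\}$. On $\Omega$, put $h=z-U^{-1}(u)$, where $U^{-1}(u)\ge0$.

**Lemma 5.2.** *Suppose that (a) or (b) fails, and put $k=0$ in case (a). Then there are $q\in\mathbb R$, an entire solution and a point $P_*\in\Omega$ such that*
$$u\le B\big((1-k)(z-qt)\big),\qquad 1-v\le3Ne^{-\sigma\tau(z-qt)},\tag{5.1}$$
*and the function $\mathcal W=e^{h-kz-(1-k)qt}$ satisfies $\mathcal W\le C$ on $\Omega$ and $\mathcal W(P_*)\ge c$. Moreover:*

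- *in case (a), $(1+\varepsilon)q_*<q\le C\tau^2$ and $U^{-1}(u(P_*))\le CL$;*
- *in case (b), $-q_*\le q\le(1-\varepsilon/2)q_*$.*

*Proof.* Choose times $T_j\to\infty$ and directions $e_j$ at which the estimate fails, and write $X=X_{e_j}^k$.

*In case (a)*, there is $\gamma>0$ with $X(T_j)\ge(c_0+2\gamma)T_j$, where $c_0=2+(1+\varepsilon)q_*$. Let $\phi(t)=(c_0+\gamma)t+\gamma t^2/(2T_j)$. Then $X-\phi$ attains its maximum over $t\ge0$ at a time $t_j\to\infty$, with $t_j=O(T_j)$.

*In case (b)*, let $\phi(0)=0$. Let $\phi'$ increase linearly from $2-q_*$ to $2+(1-\varepsilon/2)q_*$ on $[0,\varepsilon T_j/16]$, and be constant afterwards. By (F3), the maximum of $X-\phi$ over $[0,T_j-1]$ is at least a fixed positive multiple of $T_j$, whereas $(X-\phi)(T_j)<0$. The bound $X\le C(1+t)$ shows that the maximizing time $t_j$ tends to infinity. The Harnack inequality shows that $T_j-t_j\to\infty$.

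In both cases we may assume $\phi'(t_j)\to2+q$. On the time interval considered,
$$u(t,x)\le B\big((1-k)(x\cdot e_j-X(t_j)-\phi(t)+\phi(t_j))\big),\tag{5.2}$$
with equality at some point $(t_j,x_j)$. Put $\zeta_j=x_j\cdot e_j-X(t_j)$. It is bounded below because $u$ is bounded. We claim that it is bounded above.

In case (a), at a contact point with $\zeta>0$ and speed $2+q$, the equation for $u$ gives
$$q\,\omega/3\le\omega''+\chi(|\nabla v|+|\Delta v|)\,\omega .\tag{5.3}$$
Since $q>0$ and $\omega''\le0$, (F2) excludes $\zeta_j\to\infty$.

For case (b), we use the following consequence of the heat kernel lower bound along the ray $x=-2\mathbf kt$:
$$\text{if }F>0\text{ is caloric and }F\le Ce^{\mathbf k\cdot x+q't}\text{ for }t\ge0,\text{ then }q'\ge|\mathbf k|^2.\tag{5.4}$$
If $\zeta_j\to\infty$, then by (F2) the translates of $u/u(t_j,x_j)$ converge, after a rotation, to a positive solution of $\bar u_t=\Delta\bar u+\bar u$. This limit is bounded by $e^{-(1-k)(x_1-(2+q)t)}$. Then (5.4) gives $q\ge k^2/(1-k)>q_*$, which is false. This proves the claim.

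Translate by $(t_j,x_j-\zeta_je_j)$, rotate $e_j$ to $e_1$, and pass to the limit using (F1). We obtain an entire solution satisfying the first bound in (5.1), with equality at a point $(0,\zeta,0)$. Since $u\le2$, we have $\zeta>0$.

The second bound in (5.1) is trivial where $z-qt\le L$. Elsewhere it follows from Lemma 2.2(2), applied before the limit and back to time $0$. Here we use (5.2), $\phi'\ge1$ and $\|e^{t\Delta/\tau}(1-v_0)\|_\infty\to0$.

Since $B\asymp U$ on $[0,\infty)$, we have $\mathcal W\le C$. If the contact point lies in $\Omega$, take it as $P_*$. Otherwise move in the $z$-direction to the first point of $\Omega$, where $\mathcal W\ge1$.

Finally, in case (a), Lemma 2.2(3) and (5.3) give
$$0<q\,\omega/3\le-\frac\tau{\varepsilon_0}e^{-\tau\zeta/\varepsilon_0}-\frac{\sigma^2\tau}4e^{-\sigma\tau\zeta/2}+C_1\tau e^{-\sigma\tau\zeta},$$
with $C_1$ independent of $\varepsilon_0$. Fix $\varepsilon_0=1/(3C_1+1)$. Then $\varepsilon_0L\le\zeta\le CL$, and hence $q\le C\tau^2$. ∎

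### 5.2 Compactness

Consider solutions from Lemma 5.2 along a sequence $\tau\to0$, and put
$$\varsigma=|\nu|+k+|q|^{1/2}.$$
Then $0<\varsigma\le C\tau$. For $P\in\Omega$, let $\mathcal R(P)\in[L,\infty]$ be the supremum of $L$ and of all radii $r$ such that
$$|\log u-\log U(z-h(P))|\le\eta\quad\text{on }Q_r(P).$$

**Lemma 5.3.** *Let $P_0\in\Omega$ and $\rho\ge L$ satisfy $\rho\varsigma\le C$ and*
$$\mathcal R(P)\ge c\rho\,\big(\mathcal W(P)/\mathcal W(P_0)\big)^{2/3}\quad\text{for all }P\in\Omega.\tag{5.5}$$
*Translate so that $P_0=(0,z_0,0)$ and $h(P_0)=0$. Let $(\rho\nu,\rho k,\rho^2q)\to(\bar\nu,\bar k,\bar q)$. Then one of the following occurs.*

1. *$z_0/\rho\to\infty$. In rescaled variables centered at $P_0$, $f_0$ converges to a positive caloric function $F$ on $\mathbb R\times\mathbb R^N$.*
2. *$z_0/\rho$ is bounded. In rescaled variables, $f_0$ converges on $\{z>0\}$ to a solution $F$ of (P), defined for all $t\in\mathbb R$ and positive up to $z=0$.*

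*In both cases $F\le C(1+d)^{3/2}e^{\bar k|z|+|\bar q||t|}$. If $F$ is constant, then $f_0\to1$ uniformly on $Q_{2\rho}(P_0)$.*

*Proof.* **Step 1: an upper bound.** Let $P\in\Omega$ and $d=d(P,P_0)$. If $\mathcal R(P)>\max\{L,d\}$, then $|h(P)|\le1$ by the choice of $\eta$. Otherwise (5.5) bounds $\mathcal W(P)/\mathcal W(P_0)$. In both cases,
$$h\le\mathfrak H:=C+\tfrac32\log(1+d/\rho)+k|z-z_0|+|q||t| .$$
The function $z-\mathfrak H$ is increasing in $z$, and $u\to0$ as $z\to\infty$. If a point with $z>\mathfrak H$ were outside $\Omega$, moving to the right would lead to a point of $\Omega$ with $h=z>\mathfrak H$. Hence
$$u\le CU(z-\mathfrak H)\quad\text{everywhere}.\tag{5.6}$$

Fix a compact rescaled neighborhood of $P_0$. For $P$ in it and arbitrary $P'$,
$$\mathfrak H(P')\le C+o(1)(|t'-t|+|z'-z|+|y'-y|).$$
So Lemma 2.2(2) applies at $P$ with $\zeta=z\ge L$ and any $S$. Its last term tends to $0$ as $S\to\infty$, by (5.1). Thus (4.1) holds on compact rescaled sets. It still holds after a bounded shift in $z$, thanks to the margin between $3N$ and $4N$.

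Lemma 2.2(3) now has two consequences on such sets.

- For $l=0$ and $z\ge s_0L$, we have $\rho|\mathbf b|+\rho^2(|G|+U)\le C\lambda^2e^{-\sigma\tau z}$.
- For any constant plane $l=h_0$, eventually
$$|G|\le C\tau/[\ell]+\tau^{1/2}U(\ell),\tag{5.7}$$
where $C$ is independent of $h_0$. For $\ell\le\frac14\log L$ this follows from $|G|\le C\tau$.

If $z_0/\rho\to\infty$, the rescaled lower-order coefficients in (4.2) tend to $0$. Since $f_0(P_0)=1$, alternative 1 and the remaining assertions follow.

**Step 2: a lower bound.** Let $z_0/\rho$ be bounded. By (4.2) and (5.6), $f_0$ converges on $\{z>0\}$ to a function $F\ge0$ with the stated growth. If $\bar\lambda=\infty$, then $F$ is caloric. By the Harnack inequality there is $t_*\in[-\infty,\infty]$ such that $F>0$ for $t>t_*$ and $F=0$ for $t\le t_*$.

We first show that $t_*<0$. If $\bar\lambda=\infty$, this follows from $\mathcal R(P_0)\ge c\rho>L$. Suppose $\bar\lambda<\infty$ and $F=0$ for $t\le0$. Then $z_0=o(L)$. Lemma 4.2, with $\alpha=1$, the upper sign and (5.7), gives $u(P_0)\le2U(z_0-h_0)$ for every constant $h_0$. For very negative $h_0$, this contradicts $u(P_0)=U(z_0)$ and $z_0\ge0$.

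Next we verify (H1) and (H2) on $I=(t_*,\infty)$. Suppose first that $\bar\lambda=\infty$. Hopf's lemma gives $F\ge c'z$ near any compact part of the boundary with $t>t_*$. By (5.5), points $P'$ there with $z=\varepsilon'\rho$ satisfy
$$\mathcal R(P')\ge c''\varepsilon'^{2/3}\rho>8\varepsilon'\rho$$
if $\varepsilon'$ is small, and $h(P')$ is bounded. So $f_0$ is bounded below for $|z|\le\varepsilon'\rho$. Proposition 4.5, applied after shifting $z$ by $h(P')$, gives the flatness bound in (4.5).

For either value of $\bar\lambda$, we now know that $f_0$ is bounded below on the part $\{z\ge s_0L\}$ of each compact rescaled subset of $I\times\mathbb R^N$. Apply Lemma 4.2 with the lower sign, $\alpha=1$ and $l=h_0$. Its constant is independent of $h_0$, by (5.7) and $1-f_l\le1$. First choose $\varepsilon$ with $C_{A,R}\varepsilon\le1/2$. Then choose $h_0$ so negative that $f_l\ge1$ on $\ell=\varepsilon L$. This gives $u\ge\frac12U(z-h_0)$ behind that surface.

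Thus (H1) holds. Condition (H2) follows from (H1) when $\bar\lambda<\infty$, and from (H1) and the flatness bound above when $\bar\lambda=\infty$.

**Step 3: conclusion.** By Lemma 4.4, $F$ solves (P) for $t>t_*$ and is locally bounded below. If $t_*$ were finite, uniqueness for (P) would give $F\equiv0$. So $t_*=-\infty$.

Finally, suppose $F\equiv e^{h_0}$. Lemma 4.2 with both signs gives $f_{h_0}\to1$ uniformly on compact rescaled sets. Evaluating at $P_0$ shows that $h_0=0$. ∎

### 5.3 Proof of Proposition 5.1

Suppose the proposition fails along a sequence $\tau\to0$, and take the solutions given by Lemma 5.2.

**Step 1.** We claim that
$$m:=\sup_\Omega\mathcal W^{2/3}/\mathcal R\le C\varsigma .\tag{5.8}$$
Suppose instead that $m/\varsigma\to\infty$. Choose $P_0$ attaining at least $m/2$, and put $\rho=\mathcal R(P_0)$. Then (5.5) holds, and $\rho\varsigma\le C\varsigma/m\to0$.

Lemma 5.3 gives a positive limit $F\le C(1+d)^{3/2}$, with $\bar\nu=0$. By Lemma 4.3, or its classical version in the whole space, $F$ is affine in the space variables. Being positive, it is constant. Hence $f_0\to1$ on $Q_{2\rho}(P_0)$, and $\mathcal R(P_0)\ge2\rho$. This contradiction proves (5.8).

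**Step 2.** Take $P_0=P_*$ and $\rho=\max\{L,1/\varsigma\}$, so that $1\le\rho\varsigma\le C$. By (5.8) and $\mathcal W(P_*)\ge c$, Lemma 5.3 applies. Since $\mathcal W\le C$, its limit satisfies
$$0<F\le Ce^{\bar kz+\bar qt},\qquad |\bar\nu|+\bar k+|\bar q|^{1/2}\ge1.\tag{5.9}$$

Let $\bar q_*=\lim\rho^2q_*$. If $\bar\nu>0$, then $\bar q_*>0$ is the principal eigenvalue of the operator in (P), acting on functions of $z$. For $\bar\lambda<\infty$, the eigenfunction is
$$\phi=J_{\bar\mu}(j_{\bar\mu}e^{-\bar\lambda z})/\Psi(\bar\lambda z),\qquad\bar\mu=\lim\mu .$$
For $\bar\lambda=\infty$, it is $e^{-\theta\bar\nu z}$, and $\bar q_*=\theta^2\bar\nu^2$ by (1.2).

**Case (a).** Here $\bar k=0$, alternative 2 of Lemma 5.3 holds, and $\bar q\ge(1+\varepsilon)\bar q_*\ge0$.

Suppose first that $\bar q>0$, and choose $q'\in(\bar q_*,\bar q)$. Problem (P) has a supersolution $e^{q't}S(z)$ with $S\asymp1$:

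- if $\bar\nu\le0$, take $S=1$;
- if $\bar\nu>0$ and $\bar\lambda<\infty$, take $S=1+A\phi$ with $A$ large;
- if $\bar\nu>0$ and $\bar\lambda=\infty$, take $S=1+Ae^{-k'z}$, with $\theta\bar\nu<k'<\sqrt{q'}$ and $A$ large.

Comparison from time $-T$ gives $F(t,\cdot)\le Ce^{q't-(\bar q-q')T}$. Letting $T\to\infty$ yields $F=0$, contradicting (5.9).

Suppose next that $\bar q=0$. Then $\bar\nu<0$ and $F$ is bounded. The solution of (P) with initial value $1$ decreases to a bounded stationary solution $S(z)\ge0$, and comparison from time $-T\to-\infty$ gives $F\le CS$. If $S\not\equiv0$, the sign of $\bar\nu$ makes $\bar\Psi^2S'$ nondecreasing and positive for $z>0$. Then $S$ is unbounded. So again $F=0$, a contradiction.

**Case (b).** By (1.2), $\varsigma\asymp\nu$. Hence $\bar\nu>0$, $\bar k^2=4\bar q_*>0$ and $\bar q\le(1-\varepsilon/2)\bar q_*$. Alternative 1 of Lemma 5.3 is excluded by (5.4) and (5.9).

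In alternative 2, restrict (P) to $\{0<z<R,\ |y|<R\}$, with zero values on the new part of the boundary. As $R\to\infty$, its principal eigenvalue tends to $\bar q_*$. For large $R$, comparison with the principal eigenfunction shows that $F$ grows at a rate strictly greater than $\bar q$ as $t\to\infty$. This contradicts (5.9). ∎

### 5.4 Proofs of Theorems 1.2 and 1.1

*Proof of Theorem 1.2.* Proposition 5.1(a) gives $c^*_{\rm up}\le2+(1+\varepsilon)q_*$.

For the lower bound, take $\varepsilon$ small, $\tau$ small in terms of $\varepsilon$, and $k=2\sqrt{q_*}$. By Proposition 5.1 with $\varepsilon/2$, for large $t$ and all $e$,
$$X_e^0(t)\le(2+(1+\varepsilon)q_*)t,\qquad X_e^k(t)\ge(2+(1-\varepsilon)q_*)t .$$
Let $x$ attain $X_e^k(t)$, and put $\zeta=B^{-1}(u(t,x))$. By Lemma 2.2(1) and (F1), $u\le3$ for large $t$, so $\zeta\ge0$. Then
$$x\cdot e\ge(1+k)\zeta+(2+(1-\varepsilon)q_*)t,\qquad |x|\le\zeta+(2+(1+\varepsilon)q_*)t .$$
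Consequently $\zeta\le\varepsilon\sqrt{q_*}\,t$, and the component $x_\perp$ of $x$ orthogonal to $e$ satisfies $|x_\perp|^2\le12\varepsilon q_*t^2$.

Let $s=\sqrt\varepsilon\,t$. Since $u(t,x)\ge e^{-\zeta}$, Lemma 2.1(1) bounds $u(t+1+s,\cdot)$ below by a positive constant, independent of $t$ and $e$, on the ball with center $x$ and radius
$$r=2\sqrt{(1-\varepsilon q_*)s^2-s\zeta}\ \ge\ 2s-\zeta-C\varepsilon q_*t .$$
Also $|x_\perp|^2/r\le C\sqrt\varepsilon\,q_*t$. So this ball contains all points $r'e$ with
$$2t\le r'\le2(t+s)+(1-C\sqrt\varepsilon)q_*t .$$
The region $|x|\le2t$ is covered by (F3). Therefore $c^*_{\rm low}\ge2+(1-C\sqrt\varepsilon)q_*$. Since $\varepsilon$ is arbitrary, the theorem follows after undoing the scaling (2.1). ∎

*Proof of Theorem 1.1.* Let $\chi^*$ be given by Lemma 2.3, and let $K=\max\{K_0,3\}$. Choose $\tau_0\le1/K_0$ so small that, for $\tau\le\tau_0$, we have $\chi^*<K\tau$ and both Proposition 5.1 and Theorem 1.2 hold with $\varepsilon=1/2$.

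For $-b\le\chi\le0$, use Theorem 1.3(1). For $0\le\chi\le\chi^*$ we have $q_*=0$, so Proposition 5.1(a) and (F3) show that the speed is exactly $2\sqrt a$. For $\chi^*<\chi\le K\tau$, use Theorem 1.2. For $K\tau\le\chi\le\tau_0/\tau$, use Theorem 1.3(2). ∎

## References

1. S. Ai, W. Huang and Z.-A. Wang, Reaction, diffusion and chemotaxis in wave propagation, *Discrete Contin. Dyn. Syst. Ser. B* 20 (2015), 1–21.
2. J. An, C. Henderson and L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.
3. D. G. Aronson, Non-negative solutions of linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1968), 607–694.
4. D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978), 33–76.
5. M. Avery, M. Holzer and A. Scheel, Pushed and pulled fronts in a logistic Keller–Segel model with chemorepulsion, arXiv:2308.01754.
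6. M. Avery, M. Holzer and A. Scheel, Pushed-to-pulled front transitions: continuation, speed scalings, and hidden monotonicity, arXiv:2206.09989.
7. M. Avery and A. Scheel, Universal selection of pulled fronts, arXiv:2012.06443.
8. R. D. Benguria and M. C. Depassier, Variational characterization of the speed of propagation of fronts for the nonlinear diffusion equation, *Comm. Math. Phys.* 175 (1996), 221–227.
9. H. Berestycki, F. Hamel and G. Nadin, Asymptotic spreading in heterogeneous diffusive excitable media, *J. Funct. Anal.* 255 (2008), 2146–2189.
10. P. Constantin, A. Kiselev, A. Oberman and L. Ryzhik, Bulk burning rate in passive-reactive diffusion, *Arch. Ration. Mech. Anal.* 154 (2000), 53–91.
11. M. Demircigil, When self-generated gradients meet cell division: waves and speed selection in a minimal model, arXiv:2203.05204.
12. L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, *Proc. Roy. Soc. Edinburgh Sect. A* 111 (1989), 359–375.
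13. Q. Griette, C. Henderson and O. Turanova, Speed-up of traveling waves by negative chemotaxis, arXiv:2210.10067.
14. Z. Hassan, W. Shen and Y. P. Zhang, The spreading of global solutions of chemotaxis systems with logistic source and consumption on $\mathbb R^N$, arXiv:2405.19428.
15. Z. Li, M. Nakayama, C. Yoon and S. Tasaki, General conditions for traveling wave formation and morphology in cell populations with chemotaxis toward consumable resources, arXiv:2612.08799.
16. P. Poláčik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, *Duke Math. J.* 139 (2007), 555–579.
17. R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller–Segel systems with logistic source?, *J. Math. Biol.* 79 (2019), 1455–1490.
18. W. Shen and S. Xue, Spreading speeds of a parabolic-parabolic chemotaxis model with logistic source on $\mathbb R^N$, arXiv:2107.01551.
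19. L. Simon, Schauder estimates by scaling, *Calc. Var. Partial Differential Equations* 5 (1997), 391–407.
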